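\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf CUBIC PERTURBATIONS OF THE SYMMETRIC 8-LOOP AND DESCARTES' RULE OF SIGNS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliev, Li and Yu proved that, under cubic perturbations linear in the small parameter, each period annulus inside the symmetric 8-loop has cyclicity five, and that the two annuli together produce at most nine limit cycles. We give a short proof of these results and of the description of the Melnikov functions on which they rest. One change of variables yields the third and fourth Melnikov functions, and Descartes' rule of signs for the Taylor series at the center counts the zeros. The same argument shows that the total cyclicity is exactly six.
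\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{ham}
H(x,y)=\tfrac12y^2+U(x),\qquad U(x)=\tfrac14x^4-\tfrac12x^2 .
\end{equation}
For $h\in\Sigma=(-\frac14,0)$ the curve $H=h$ consists of two ovals, $\delta(h)$ around $C=(1,0)$ and $\delta^*(h)$ around $C^*=(-1,0)$. They fill two period annuli $\mathcal A$ and $\mathcal A^*$. We count the limit cycles born from these annuli in the system
\begin{equation}\label{sys}
\dot x=H_y+\varepsilon f(x,y),\qquad \dot y=-H_x+\varepsilon g(x,y),
\end{equation}
where $f,g$ are real polynomials of degree at most three, fixed as $\varepsilon\to0$. Its orbits satisfy $dH=\varepsilon\omega$ with $\omega=g\,dx-f\,dy$. The two displacement maps, parametrized by the value of $H$, have expansions
\begin{equation}\label{disp}
d(h,\varepsilon)=\sum_{k\ge1}\varepsilon^kM_k(h),\qquad
d^*(h,\varepsilon)=\sum_{k\ge1}\varepsilon^kM^*_k(h).
\end{equation}

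For quartic potentials without symmetry, Gavrilov and Iliev \cite{GI} computed $M_1,\dots,M_4$ by the recursion of Fran\c coise \cite{F}, and obtained the bound five for an inner annulus from the argument principle. The symmetric case \eqref{ham} is due to Iliev, Li and Yu \cite{ILY}. They use the same recursion, and count zeros by studying the separatrices of four Riccati equations. The later paper \cite{GI2} applies the argument principle to \eqref{ham}, for a family of centrally symmetric perturbations.

We orient the ovals by the flow and put $I_k(h)=\oint_{\delta(h)}x^ky\,dx$. System \eqref{sys} is called {\it integrable} if, for small $\varepsilon$, it has centers near $C$ and $C^*$ and $d=d^*=0$. It is {\it reversible} in $x$ or in $y$ if changing the sign of that variable preserves $\omega$. We prove the following.

\begin{theorem}\label{T1}
Let $k\le4$ and let the coefficients of order less than $k$ in \eqref{disp} vanish. Then $M_k$ (upper sign) and $M_k^*$ (lower sign) are equal to
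\begin{equation}\label{form}
(\alpha_0+\alpha_1h)I_0\pm(\beta_0+\beta_1h)I_1+(\gamma_0+\gamma_1h)I_2 ,
\end{equation}
and $M_k\equiv0$ if and only if $M_k^*\equiv0$. Moreover:

{\rm(i)} for $k=1$ one has $\beta_1=\gamma_1=0$;

{\rm(ii)} for $k=2$ the six constants can take any values;

{\rm(iii)} for $k=3$ one has $\gamma_1=0$;

{\rm(iv)} the functions $M_4$ fill the three lines spanned by $(h+\frac14)I_1$, $I_1-I_2$ and $I_1+I_2$;

{\rm(v)} if $M_1,\dots,M_4$ vanish, then \eqref{sys} is integrable, and it is Hamiltonian, reversible in $y$, or reversible in $x$.
\end{theorem}

\begin{theorem}\label{T2}
For small $\varepsilon$, a given compact subset of $\mathcal A$ or of $\mathcal A^*$ contains at most five limit cycles of \eqref{sys}, counted with multiplicity. The number five is attained.
\end{theorem}

A {\it distribution} $i+j$ means $i$ limit cycles in a compact subset of $\mathcal A$ and $j$ in a compact subset of $\mathcal A^*$, for small $\varepsilon$ and counted with multiplicity.

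\begin{theorem}\label{T3}
The total cyclicity of $\mathcal A\cup\mathcal A^*$ is six. More precisely, the distributions
$$5+0,\quad 4+2,\quad 3+3,\quad 2+4,\quad 0+5$$
all occur, and every distribution is termwise at most one of them. The distribution $3+3$ occurs with $\beta_0=\beta_1=0$ in $M_2$.
\end{theorem}

\begin{theorem}\label{T4}
For limit cycles of small amplitude, the maximal distributions are $5+0$, $4+1$, $3+3$, $1+4$ and $0+5$.
\end{theorem}

Theorems \ref{T1}, \ref{T2} and \ref{T4} are those of \cite{ILY}. Theorem 3 of \cite{ILY} bounds the total by nine in general, by seven if $\beta_1=0$, and by six if $\beta_0=\beta_1=0$. It names $5+4$, $4+3$ and $3+3$ as the respective possible maximal distributions. Theorem \ref{T3} above contains all three bounds. It also shows that $5+4$ and $4+3$ are upper estimates only and are never realized.

The proof rests on two observations. First, when $M_1=M_2=0$, an explicit shear makes the system reversible up to a higher order in $\varepsilon$. One line of Taylor's formula then gives both $M_3$ and $M_4$, with no recursion. Second, apart from the first two, the Taylor coefficients of \eqref{form} at the center are the values of a cubic polynomial times weights of one sign. So they change sign at most $2+3$ times, and this is the bound five. Picard--Fuchs systems, Riccati equations and the argument principle are not needed.

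Several ingredients are borrowed. The splitting into even and odd parts, the formula for $M_2$, relation \eqref{exc} and the final formula for $M_4$ appear in \cite{GI,ILY}. The Taylor coefficients of $I_0$ and $I_2$ are found in \cite{ILY} from the Picard--Fuchs system. A cubic factor is displayed there for two particular functions $M_2$, in the construction of small limit cycles. The rule of signs for power series and its use with partial sums go back to Laguerre \cite{L}. For Melnikov functions along complex loops, see Gavrilov \cite{G}.

\section{Expansion of the integrals at the centers}

For a real polynomial $P(x)$ of degree at most six, let $I_P$ and $I_P^*$ be the integrals of $P(x)y\,dx$ over $\delta(h)$ and $\delta^*(h)$. By Green's formula they are the integrals of $P(x)$ over the interiors of the ovals, so $I^*_{x^k}=(-1)^kI_k$. We put $t=1+4h\in(0,1)$.

\begin{lemma}\label{L1}
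{\rm(i)} There are constants $w_n$, with $w_0>w_1>0$ and $w_n<0$ for $n\ge2$, such that $I_P=tR_+(t)$ and $I_P^*=tR_-(t)$, where
\begin{equation}\label{R}
R_\pm(t)=\sum_{n\ge0}w_nq(n)t^n\pm(e_0+e_1t)
\end{equation}
and $q$ is a polynomial of degree at most three. The map $P\mapsto(q,e_0,e_1)$ is linear and onto.

{\rm(ii)} Each of $I_P$, $I_P^*$ vanishes identically if and only if $P$ is a constant multiple of $U'=x^3-x$. In particular, the functions $I_P$ form a space of dimension six.
\end{lemma}

\begin{proof}
Put $u=x^2-1$, so that $1+4H=u^2+2y^2$. The binomial series gives
$$I_k=\frac12\iint_{u^2+2y^2\le t}(1+u)^{\frac{k-1}2}du\,dy
=t\sum_{n\ge0}\binom{(k-1)/2}{2n}\kappa_nt^n,$$
where
$$\kappa_n=\frac1{\sqrt2}\int_{-1}^1u^{2n}\sqrt{1-u^2}\,du>0,\qquad
\frac{\kappa_{n+1}}{\kappa_n}=\frac{2n+1}{2n+4}.$$
Thus $I_1=I_3=\kappa_0t$ and $I_5=\kappa_0t+\kappa_1t^2$. So the odd part of $P$ produces an arbitrary pair $(e_0,e_1)$, which is zero exactly for the multiples of $x^3-x$.

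Let $w_n=\binom{5/2}{2n}\kappa_n$. Then $w_0>0$ and
\begin{equation}\label{ratio}
\frac{w_{n+1}}{w_n}=\frac{(n-1)^2-\frac1{16}}{(n+1)(n+2)},
\end{equation}
which gives the stated inequalities. Since $\binom{a-1}{2n}=(1-\frac{2n}a)\binom a{2n}$, the coefficients for $k=6,4,2,0$ are $w_n$ times polynomials in $n$ of degrees exactly $0,1,2,3$. So the even part of $P$ corresponds bijectively to $q$.

Finally, if $R_+$ or $R_-$ is zero, then $q(n)=0$ for all $n\ge2$. Hence $q=0$ and $e_0=e_1=0$.
\end{proof}

On a level curve $y\,dy=-U'dx$. Integration by parts therefore gives, on either oval and for any polynomial $T(x)$,
\begin{equation}\label{parts}
\oint T'y^3dx=3\oint TU'y\,dx .
\end{equation}
Taking $T=x^{k+1}$ and substituting $y^2=2h-2U$ on the left, we get
\begin{equation}\label{rec}
(k+7)I_{k+4}=4(k+1)hI_k+(2k+8)I_{k+2}.
\end{equation}
Together with $I_3=I_1$, this shows that the pair $I_P,I_P^*$ has the form \eqref{form}. Here $\gamma_1=0$ if $\deg P\le5$, and $\beta_1=\gamma_1=0$ if $\deg P\le4$.

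\begin{corollary}\label{C1}
Let $N=A(x)y+B(x)y^3$ with $\deg A\le3$ and $\deg B\le1$, and let $l(x)\not\equiv0$ have degree at most one. The integrals of $Nl\,dx$ over the two ovals are $I_P$ and $I_P^*$, where
$$P=lA+3U'\int_0^x lB\,dx.$$
They vanish identically if and only if $B=0$ and $lA$ is a constant multiple of $U'$.
\end{corollary}

\begin{proof}
The formula follows from \eqref{parts}. If $B\ne0$, then $\deg P=4+\deg l+\deg B$ lies between $4$ and $6$. Now apply Lemma \ref{L1}(ii).
\end{proof}

\section{Calculation of the coefficients $M_1(h)$ and $M_2(h)$}

In this section and the next, every integral formula for $M_k$ gives $M_k^*$ when $\delta(h)$ is replaced by $\delta^*(h)$.

\begin{proposition}\label{P1}
{\rm(i)} $M_1=I_P$ and $M_1^*=I_P^*$ with $\deg P\le4$.

{\rm(ii)} $M_1\equiv0$ if and only if
\begin{equation}\label{omega}
\omega=dQ+\sigma,\qquad \sigma=\tfrac13y\,(y\,dL-L\,dy),
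\end{equation}
where $Q(x,y)$ is a polynomial of degree at most four and $L=2\lambda x+\mu x^2$ with real $\lambda,\mu$.
\end{proposition}

\begin{proof}
Write $\int_0^y(f_x+g_y)\,dy=A(x)y+\frac12L'(x)y^2+By^3$, where $\deg A\le2$ and $B$ is constant. Then $\omega$ and $(Ay+By^3)dx+\frac12y^2dL$ have the same exterior derivative, so they differ by the differential of a polynomial of degree at most four. The form $y^2dL$ has zero integral by symmetry. Hence $M_1=\oint\omega=\oint(Ay+By^3)dx$. Corollary \ref{C1} gives (i), and shows that $M_1\equiv0$ exactly when $A=B=0$. It remains to note that $\frac12y^2dL=\sigma+\frac16d(Ly^2)$.
\end{proof}

From now on we assume \eqref{omega} and write $Q=Q_1+Q_2$, with $Q_1$ odd and $Q_2$ even in $y$. Note that $d\sigma=y\,dy\wedge dL=dH\wedge dL$.

In the next section we shall divide by $L'$, so we first move the ovals off the real plane. Fix $h\in\Sigma$ and one of the two ovals, and let it meet the $x$-axis at $x_1<x_2$. We use $y=0$ near $(x_2,0)$ as the cross-section; the first nonzero coefficient in \eqref{disp} does not depend on this choice. Let $J$ be the upper half-circle with diameter $[x_1,x_2]$ in the complex $x$-plane, and put
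$$\Gamma=\{(x,y)\in\mathbb C^2:\ x\in J,\ H(x,y)=h\}.$$
All roots of $U(x)=h$ are real. So bending $[x_1,x_2]$ into $J$ deforms the oval into the loop $\Gamma$ within the smooth complex curve $H=h$, keeping $(x_2,0)$ fixed.

The holonomy germ of a holomorphic foliation along a loop in a leaf depends only on the homotopy class of the loop in that leaf \cite[\S2]{IY}. Applied to the foliation $dH=\varepsilon\omega$, $d\varepsilon=0$, this says that we may compute the displacement by following solutions along $\Gamma$. Integrals of polynomial one-forms over $\Gamma$ and over the oval agree as well.

The next lemma says that the displacement is governed by the leading odd term of the equation.

\begin{lemma}\label{L2}
Let $G=G_0-\varepsilon^kN$ with $k\ge1$, where $G_0=H+O(\varepsilon)$ is even in $y$, $N$ is odd in $y$, and both are holomorphic in $(x,y,\varepsilon)$ near $\Gamma\times\{0\}$. Then the displacement of the equation $dG=\varepsilon\sigma$ along $\Gamma$ is
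$$\varepsilon^{k+1}\oint_\Gamma N|_{\varepsilon=0}\,dL+O(\varepsilon^{k+2}).$$
\end{lemma}

\begin{proof}
The form $\Omega=dG_0-\varepsilon\sigma$ can be written in terms of $x$ and $y^2$, hence in terms of $x$ and $H$. In these variables $\Omega=0$ is a regular differential equation $dH/dx=O(\varepsilon)$, with $x$ in a simply connected neighborhood of $J$. It therefore has a single-valued holomorphic first integral $F=H+O(\varepsilon)$, and $dF=\rho\,\Omega$ with $\rho=1+\varepsilon\rho_1+O(\varepsilon^2)$. The terms of order $\varepsilon$ in $d(\rho\,\Omega)=0$ give $d(\rho_1+L)\wedge dH=0$. Thus $d\rho_1=-dL$ along $\Gamma$.

The full equation is $\Omega=\varepsilon^kdN$, so along its solutions
$$d(F-\varepsilon^k\rho N)=-\varepsilon^kN\,d\rho .$$
Integrate along the solution that follows $\Gamma$ from the cross-section back to it. Since $F-\varepsilon^k\rho N=H+O(\varepsilon)$, the left side gives the displacement times $1+O(\varepsilon)$. The right side gives the stated expression.
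\end{proof}

\begin{proposition}\label{P2}
Let $M_1\equiv0$. Then:

{\rm(i)} $M_2=\oint_{\delta(h)}Q_1\,dL=I_P$ with $\deg P\le6$.

{\rm(ii)} $M_2\equiv0$ if and only if $L=0$, or $Q_1=0$, or
\begin{equation}\label{exc}
Q_1=p(x)y,\qquad pL'=mU'\quad\text{with a constant } m\ne0 .
\end{equation}

{\rm(iii)} Every pair $I_P,I_P^*$ with $\deg P\le6$ occurs as $M_2,M_2^*$.
\end{proposition}

\begin{proof}
For (i) and (ii), use Lemma \ref{L2} with $G=H-\varepsilon Q$ and $k=1$, and then, if $L\neq0$, Corollary \ref{C1} with $l=L'$. For (iii), fix $L=x^2+4x$. As $L'$ does not divide $U'$, the linear map $Q_1\mapsto M_2$ is injective by (ii). It acts between spaces of dimension six, so it is onto.
\end{proof}

If $L=0$, the system is Hamiltonian. If $Q_1=0$, it is reversible in $y$, and every orbit that crosses the $x$-axis twice is closed. In both cases it is integrable. Only \eqref{exc} remains.

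\section{Calculation of the coefficients $M_3(h)$ and $M_4(h)$}

Assume \eqref{exc}. Then $L'$ can vanish only at $0$ or $\pm1$, so it has no zero on $J$. Let $D=(1/L')\,\partial_x$ be the derivative with respect to $L$. Relation \eqref{exc} reads $p=mDU$, and our equation is $dG=\varepsilon\sigma$ with
\begin{equation}\label{G}
G=\tfrac12y^2+(U-\varepsilon my\,DU)-\varepsilon Q_2 .
\end{equation}
For small $\tau$, define near $\Gamma$ the shear $\Phi_\tau(x,y)=(X,y)$, where $X$ is the solution close to $x$ of
$$L(X)=L(x)+\tau y .$$
It preserves $y\,dL-L\,dy$, hence $\sigma$, and it fixes every point of the cross-section. So, for $\tau=O(\varepsilon)$, replacing $G$ by $G\circ\Phi_\tau$ does not change the displacement. Taylor's formula $\phi\circ\Phi_\tau=\sum_j\frac{(\tau y)^j}{j!}D^j\phi$ gives
\begin{equation}\label{taylor}
\begin{split}
(U-\tau y\,DU)\circ\Phi_\tau&=\sum_{j\ge0}\frac{1-j}{j!}(\tau y)^jD^jU\\
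&=U-\tfrac12\tau^2y^2D^2U-\tfrac13\tau^3y^3D^3U-\cdots .
\end{split}
\end{equation}
The odd term of first order has disappeared.

\begin{proposition}\label{P3}
Assume \eqref{exc}. Then:

{\rm(i)} $M_3=m\oint_{\delta(h)}y\,\partial_xQ_2\,dx=I_P$ with $\deg P\le5$.

{\rm(ii)} $M_3\equiv0$ if and only if $Q_2=bU(x)+\psi(y)$ for a constant $b$ and an even polynomial $\psi$.
\end{proposition}

\begin{proof}
Take $\tau=\varepsilon m$. By \eqref{G} and \eqref{taylor}, the odd part of $G\circ\Phi_\tau$ is $-\varepsilon^2my\,DQ_2+O(\varepsilon^3)$. Lemma \ref{L2} with $k=2$ gives the integral formula. Corollary \ref{C1} with $l=1$ gives the bound on $\deg P$, and shows that $M_3\equiv0$ exactly when $\partial_xQ_2=bU'$.
\end{proof}

\begin{proposition}\label{P4}
Assume \eqref{exc} and $M_3\equiv0$. Then:

{\rm(i)} $M_4=m\oint_{\delta(h)}pp'y\,dx=mI_{pp'}$.

{\rm(ii)} If $M_4\equiv0$, then \eqref{sys} is reversible in $x$ and integrable.
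\end{proposition}

\begin{proof}
(i) Take $\tau=\varepsilon m/(1-\varepsilon b)$. Then
$$G=\tfrac12y^2-\varepsilon\psi(y)+(1-\varepsilon b)(U-\tau y\,DU).$$
By \eqref{taylor}, the odd part of $G\circ\Phi_\tau$ is $-\frac13\varepsilon^3m^3y^3D^3U+O(\varepsilon^4)$. Lemma \ref{L2} with $k=3$ and an integration by parts give
$$M_4=\frac{m^3}3\oint_\Gamma y^3\,d(D^2U)=m^3\oint_\Gamma (D^2U)\,U'y\,dx=m\oint_\Gamma pp'y\,dx,$$
because $mD^2U=p'/L'$ and $mU'=pL'$.

(ii) The polynomial $p$ divides $x^3-x$ and has degree at least two. Up to a constant factor there are four choices. Using $I_3=I_1$ and $I_5=(h+\frac54)I_1$ from \eqref{rec}, we find
\begin{equation}\label{table}
\begin{array}{c|cccc}
p& x^3-x& x^2-x& x^2+x& x^2-1\\ \hline
I_{pp'}& 3(h+\frac14)I_1& 3(I_1-I_2)& 3(I_1+I_2)& 0
\end{array}
\end{equation}
The first three integrals are nonzero by Lemma \ref{L1}(ii). In the last case $L=\mu x^2$, and $Q$ and $L$ are even in $x$, so the system is reversible in $x$. Also $U$ is then a quadratic polynomial in $L$. Hence $D^3U=0$, and $G\circ\Phi_\tau$ is exactly even in $y$. Since $L'\ne0$ on $\{H<0\}$, the shear is a real change of variables on any compact part of this region when $\varepsilon$ is small. It makes the equation reversible in $y$, so the system is integrable.
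\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{P1}--\ref{P4}, the functions $M_k,M_k^*$ in question are a pair $I_P,I_P^*$ with $\deg P\le6$. They vanish together by Lemma \ref{L1}(ii). Formula \eqref{form} and claims (i) and (iii) follow from the remark after \eqref{rec}. The space of all $I_P$ has dimension six, so Proposition \ref{P2}(iii) gives (ii). Claim (iv) is \eqref{table}, where each $p$ and each $m\ne0$ can occur. Claim (v) follows from Propositions \ref{P2}(ii) and \ref{P4}(ii).
\end{proof}

\section{The zeros of $M_k(h)$ and $M_k^*(h)$ in $\Sigma$}

Let $R=\sum r_nt^n$ be a nonzero real power series converging for $|t|<1$. Denote by $Z(R)$ the number of its zeros in $(0,1)$, counted with multiplicity. For real $a$, Rolle's theorem applied to $t^{-a}R$ gives
\begin{equation}\label{rolle}
Z(R)\le1+Z(tR'-aR),\qquad tR'-aR=\sum(n-a)r_nt^n,
\end{equation}
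provided the last series is not zero. We recall Descartes' rule with Laguerre's proof.

\begin{lemma}\label{L3}
$Z(R)$ does not exceed the number of sign changes in $r_0,r_1,\dots$, zero terms being omitted.
\end{lemma}

\begin{proof}
If there is no sign change, then $Z(R)=0$. Otherwise take a non-integer $a$ between the indices of two consecutive nonzero terms of opposite signs. The sequence $(n-a)r_n$ has one sign change fewer. Use \eqref{rolle} and induction.
\end{proof}

Let $R_\pm$ be given by \eqref{R} with $(q,e_0,e_1)\ne0$, and let $v$ be the number of sign changes in $q(2),q(3),\dots$. Since $\deg q\le3$, we have $v\le3$.

\begin{proposition}\label{P5}
$Z(R_\pm)\le v+2\le5$.
\end{proposition}

\begin{proof}
For $n\ge2$ the coefficients of $R_\pm$ are $w_nq(n)$ with $w_n<0$, so they change sign $v$ times. The first two coefficients add at most two changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
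An integrable system has no limit cycles in the given compact set for small $\varepsilon$. Otherwise, for some $k\le4$, the analytic functions $\varepsilon^{-k}d$ and $\varepsilon^{-k}d^*$ tend as $\varepsilon\to0$ to a nonzero pair $tR_+$, $tR_-$. By Hurwitz's theorem, the numbers of limit cycles in compact subsets of $\mathcal A$ and $\mathcal A^*$ are at most $Z(R_+)$ and $Z(R_-)$, multiplicities included. Both are at most five.

Conversely, the space of the series $R_+$ has dimension six, so a nonzero member vanishes at any five given points of $(0,1)$. These zeros are simple by Proposition \ref{P5}. By Proposition \ref{P2}(iii) and the implicit function theorem, they give five limit cycles.
\end{proof}

\section{The distribution of limit cycles between the nests}

The two nests are linked by the fact that $w_0$ and $w_1$ outweigh all the other weights. For $n\ge2$ put $\theta_n=(n-1)^2n^2(n+1)|w_n|$. By \eqref{ratio},
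$$\theta_2=\frac{w_1}8,\qquad \frac{\theta_{n+1}}{\theta_n}=1-\frac1{16(n-1)^2}.$$
So $\theta_n$ decreases to a positive limit, and
\begin{equation}\label{small}
\sum_{n\ge2}2n^2(n-1)|w_n|\le\frac{w_1}4\sum_{n\ge2}\frac1{n^2-1}<w_1<w_0 .
\end{equation}

\begin{proposition}\label{P6}
{\rm(i)} If $v=2$, one of $R_+$, $R_-$ has at most two zeros in $(0,1)$.

{\rm(ii)} If $v=3$, one of them has at most one zero there, and it has none if the other has five.
\end{proposition}

\begin{proof}
In both cases the roots of $q$ are real, and at least $v$ of them exceed $2$. Write $q(n)=(z-n)(z'-n)l(n)$, where $z\ge z'>2$ are the two largest roots and $\deg l\le1$. We use the inequality
\begin{equation}\label{elem}
|a-n|\le(n-1)(a-k)\qquad\text{for } a\ge2,\ n\ge2,\ k\in\{0,1\}.
\end{equation}

Choose $k\in\{0,1\}$ so that $|l(n)|\le2n|l(k)|$ for all $n\ge2$, as follows. If $v=2$, take the $k$ with the larger $|l(k)|$ and use $l(n)=nl(1)-(n-1)l(0)$. If $v=3$, take $k=1$ and apply \eqref{elem} to the root of $l$. Then $q(k)\ne0$. By \eqref{elem} with $a=z'$, and since $0\le z-n\le z-k$ for $2\le n\le z$,
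$$|q(n)|\le2n(n-1)|q(k)|\qquad\text{for } 2\le n\le z .$$

Changing the sign of both series if necessary, assume $q(k)>0$. The $k$-th coefficients of $R_+$ and $R_-$ have mean $w_kq(k)$. So one of the two series, say $R=\sum r_nt^n$, has $r_k\ge w_kq(k)$. By \eqref{small},
\begin{equation}\label{dom}
\sum_{2\le n\le z}n|r_n|<r_k .
\end{equation}
Consider
$$S=tR'-(1-k)R=(2k-1)r_kt^k+\sum_{n\ge2}(n-1+k)r_nt^n .$$
The coefficients of $S/(1-t)$ are the partial sums of the coefficients of $S$. By \eqref{dom}, those with index between $k$ and $z$ have the sign of $2k-1$. From there on they are monotone, because the $r_n=w_nq(n)$ with $n>z$ have one sign. So they change sign at most once. Lemma \ref{L3} gives $Z(S)\le1$, and \eqref{rolle} gives $Z(R)\le2$. This proves (i).

If $v=3$, then $k=1$, $q(1)>0$, and $q$ has three simple roots in $(2,z]$. Hence $q(0)>0$, $q(2)>0$, and $r_n>0$ for $n>z$. The partial sums now stay positive, so $R'>0$ on $(0,1)$ and $Z(R)\le1$.

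Suppose that the other series has five zeros. Its coefficients then change sign five times, so its constant term has the sign of $w_2q(2)$, which is negative. The two constant terms add up to $2w_0q(0)>0$. Thus $R(0)>0$, and $R$ has no zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Propositions \ref{P5} and \ref{P6}, the pair $Z(R_+),Z(R_-)$ is bounded, up to order, by
$$3+3\ \text{ if } v\le1,\qquad 4+2\ \text{ if } v=2,\qquad 4+1\ \text{ or }\ 5+0\ \text{ if } v=3 .$$
This proves the upper bounds.

By Proposition \ref{P2}(iii), it remains to realize each listed distribution by distinct zeros of $R_\pm$. The upper bounds force such zeros to be simple. Changing the signs of $e_0,e_1$ exchanges the nests, and $5+0$ was obtained in Theorem \ref{T2}. For $3+3$, take $e_0=e_1=0$, that is, $\beta_0=\beta_1=0$. The polynomials $q$ form a space of dimension four, so some $q\ne0$ makes $R_+=R_-$ vanish at any three given points. Hence the total cyclicity is six.

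For $4+2$, write $R_\pm=\sum r_n^\pm t^n$. The six numbers
\begin{equation}\label{coord}
r_0^+,\ r_1^+,\ r_2^+,\ r_3^+,\ r_0^-,\ r_1^-
\end{equation}
determine $q(0),\dots,q(3),e_0,e_1$, so they are linear coordinates on the space of pairs $R_\pm$. Take $q(n)=(n-2)(n-3)(n-a)$ with $0\le a\le1$, and $e_j=-w_jq(j)$. Then
\begin{equation}\label{fam}
R_+=\sum_{n\ge4}w_nq(n)t^n,\qquad R_-=-12aw_0+4(1-a)w_1t+R_+ .
\end{equation}
The coefficients $w_nq(n)$, $n\ge4$, are negative and of exact order $n^{-2}$. So $R_-$ is continuous on $[0,1]$, and $R_-'\to-\infty$ as $t\to1$.

The value $R_-(1)$ is affine in $a$. It is negative for $a=1$ and, by \eqref{small}, positive for $a=0$. At its root $a_0\in(0,1)$ we have $R_-(t_0)>0$ for some $t_0$ just below $1$. For $a$ slightly larger than $a_0$, the signs of $R_-$ at $0,t_0,1$ are therefore $-,+,-$. A small change of $r_0^+,\dots,r_3^+$ keeps these signs and splits the fourfold zero of $R_+$ at $t=0$ into four distinct positive zeros. This gives $4+2$.
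\end{proof}

\section{The limit cycles of small amplitude}

As in \cite{ILY}, a distribution has small amplitude if it can be produced by zeros of the first nonzero Melnikov functions lying arbitrarily close to $h=-\frac14$, that is, to $t=0$.

\begin{proof}[Proof of Theorem \ref{T4}]
In the constructions of $5+0$ and $3+3$ the zeros were arbitrary, so they may be taken near $t=0$.

For $a=0$ in \eqref{fam}, the series $R_+$ and $R_-$ vanish at $t=0$ to orders exactly four and one. A small change of the coordinates $r_0^+,\dots,r_3^+,r_0^-$ then gives $4+1$ small positive zeros.

By Theorem \ref{T3} and the symmetry between the nests, it remains to exclude $4+2$. Suppose a sequence of pairs $R_\pm$ has $4+2$ zeros tending to $0$. Normalize the vectors \eqref{coord} to unit length and pass to a convergent subsequence. In the limit, $R_+$ and $R_-$ vanish at $t=0$ to orders at least four and two. So all six coordinates \eqref{coord} are zero, a contradiction.
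\end{proof}

\begin{thebibliography}{9}

\bibitem{F} J.-P. Fran\c coise, Successive derivatives of a first return map, application to the study of quadratic vector fields, {\it Ergodic Theory Dynam. Systems} {\bf 16} (1996), 87--96.

\bibitem{G} L. Gavrilov, Higher order Poincar\'e--Pontryagin functions and iterated path integrals, {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 14} (2005), 663--682.

\bibitem{GI} L. Gavrilov, I. D. Iliev, Cubic perturbations of elliptic Hamiltonian vector fields of degree three, {\it J. Differential Equations} {\bf 260} (2016), 3963--3990; arXiv:1406.0208.

\bibitem{GI2} L. Gavrilov, I. D. Iliev, The limit cycles in a generalized Rayleigh--Li\'enard oscillator, arXiv:2203.02829 (2022).

\bibitem{ILY} I. D. Iliev, C. Li, J. Yu, On the cubic perturbations of the symmetric 8-loop Hamiltonian, arXiv:1909.09840 (2019).

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, {\it Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics 86, Amer. Math. Soc., 2008.

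\bibitem{L} E. Laguerre, M\'emoire sur la th\'eorie des \'equations num\'eriques, {\it J. Math. Pures Appl.} (3) {\bf 9} (1883), 99--146.

\end{thebibliography}

\end{document}
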